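\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Optimality of periodic dynamical decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a given number of ideal control pulses can protect a quantum system from noise without a hard spectral cutoff. The pulses may be arbitrary unitaries applied at arbitrary times. Our main result is a lower bound on the filter-function error for every spectral density that is completely monotone in the squared frequency, such as $1/f^\alpha$, Lorentzian and Gaussian spectra. At every pulse rate, the resulting error per unit time is attained by the Carr--Purcell--Meiboom--Gill (CPMG) sequence for a dephasing qubit, by XY4 for isotropic qubit noise, and by Weyl cycles in higher dimensions. For spectra with a regularly varying tail we find the exact asymptotics of the minimal error, and we show that every optimal sequence is locally of this periodic form. For a dephasing qubit we also treat the fidelity itself, with no weak-coupling or short-time approximation. This yields the maximal coherence time under Gaussian noise, with its exact constant, and the minimal decay rate under random telegraph noise.
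\end{abstract}

\section{Introduction}

We are concerned with \emph{dynamical decoupling}, the protection of a quantum system by a sequence of short control pulses. The method originates in magnetic resonance \cite{CP,MG} and has become a standard tool of quantum information processing \cite{VKL,Biercuk}. For stationary noise with spectral density $S$, a sequence is assessed by its \emph{filter-function error}
\begin{equation}\label{eq:chi}
\chi=\frac1{2\pi}\int_\R S(\omega)\,|\hat y(\omega)|^2\,d\omega ,
\end{equation}
see \cite{Cywinski,Green}. Here $y$ is a step function on $[0,T]$, with values in a unit sphere, that jumps when a pulse is applied. For a dephasing qubit controlled by $\pi$ pulses, $y$ takes the values $\pm1$. The basic design problem is to minimize $\chi$, or to maximize the fidelity, with $n$ pulses.

If $S$ has a hard cutoff and the pulses are fast enough, Uhrig's non-equidistant sequence \cite{Uhrig} is very effective, as it cancels the largest possible number of terms in an expansion in $T$. Noise in solid-state devices, however, often has a power-law spectrum \cite{Paladino}. In this case there is much evidence that the equidistant CPMG sequence is essentially the best one. Cywi\'nski et al.\ \cite{Cywinski} found that it beats several more elaborate sequences for $1/f$ noise and for telegraph noise. Pasini and Uhrig \cite{PU} minimized \eqref{eq:chi} numerically for power laws, and for slowly decaying spectra they obtained sequences very close to CPMG. Ajoy et al.\ \cite{Ajoy} observed the advantage of CPMG over Uhrig's sequence in a spin bath.

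The question whether CPMG is really optimal was taken up by Chen and Liu \cite{CL} and by Wang and Liu \cite{WL}, whose results are the closest to ours. They proved that, among sequences of $\pi$ pulses, CPMG minimizes the leading coefficient of the error \emph{as $T\to0$}, when the noise is of telegraph type or, respectively, Gaussian with an $\omega^{-2}$ tail. To our knowledge the question has remained open for other exponents, including $1/f$ noise, for times at which the qubit loses a sizeable part of its coherence, and for general pulses. Nor do we know of a sharp result for noise along several axes, where the standard choice is the XY4 sequence \cite{Maudsley}. The lower bounds of Khodjasteh et al.\ \cite{KEV} assume a minimal pulse separation and do not identify the optimum, and the recent optimality result of Kim and Marvian \cite{KM} concerns the order of the short-time expansion.

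In this paper we settle the question for long sequences. Our main result, Theorem \ref{th:main}, bounds $\chi$ from below for all $n$ and $T$ whenever $S$ is completely monotone in $\omega^2$. It shows that one periodic sequence minimizes the error per unit time for all such spectra and all pulse rates. Depending on the coupling, this sequence is CPMG, XY4, or a cycle through the Weyl operators. Theorem \ref{th:rv} gives the exact asymptotics of the minimal error when $S$ is only regularly varying, which includes the problem of \cite{PU} for every decaying power law. For a dephasing qubit, Theorems \ref{th:fid} and \ref{th:rtn} establish optimality for the exact fidelity under Gaussian and under telegraph noise. Pulses are instantaneous and error-free throughout. For couplings other than qubit dephasing our results concern $\chi$, that is, the leading order in the noise strength.

The main proof is a linear programming bound in the manner of Cohn and Kumar \cite{CK}. It rests on a family of band-limited minorants of the Gaussian, which we construct from Dirichlet heat kernels. The simplest member of the family is the extremal minorant of Carneiro et al.\ \cite{CLV}. For periodic $\pm1$-valued $y$, the optimality of equal spacing can also be read off from the work of Pinkus \cite{Pinkus} on variation diminishing kernels, and a related result for Ising chains is due to Giuliani et al.\ \cite{GLL}. Those results concern scalar functions, whereas general pulses and multi-axis noise make $y$ vector-valued.

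Section \ref{sec:model} describes the model and states the results. Section \ref{sec:app} evaluates the optimal rates and compares them with standard sequences. The proofs are collected in Section \ref{sec:proofs}.

\section{The model and main results}\label{sec:model}

\subsection{Pulse sequences}

Equip the Hermitian $d\times d$ matrices with the inner product $\tr(AB)/d$, and let $E_1,\dots,E_q$ be traceless and orthonormal. The noise Hamiltonian is
\[
H(t)=q^{-1/2}\sum_{a=1}^q\beta_a(t)E_a ,
\]
where the $\beta_a$ are independent, centered and stationary, with a common even spectral density $S\ge0$. We write $\hat f(\omega)=\int e^{-i\omega t}f(t)\,dt$ and normalize $S$ so that $\int\beta_af$ has variance $\frac1{2\pi}\int S|\hat f|^2$.

Let $\mathcal G\subset U(d)$ be the group of available pulses. Unless stated otherwise, $\mathcal G=U(d)$. An \emph{$n$-pulse sequence} on $[0,T]$ consists of times $0=t_0\le t_1\le\dots\le t_{n+1}=T$ and frames $U_0,\dots,U_n\in\mathcal G$. The pulse at time $t_j$ is $U_jU_{j-1}^*$. It may be the identity, so sequences with fewer pulses are included. Put $I_j=[t_j,t_{j+1})$, $\ell_j=|I_j|$, and $U(t)=U_j$ on $I_j$. The error propagator solves $iV'=U^*HUV$ with $V(0)=I$, and the \emph{entanglement fidelity} is
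\[
F=\E\big[|\tr V(T)/d|^2\big].
\]

To a frame $U$ we attach the unit vector $y[U]=q^{-1/2}(U^*E_aU)_{a=1}^q$. The \emph{switching function} $y$ equals $y_j:=y[U_j]$ on $I_j$ and vanishes outside $[0,T)$. It defines $\chi\in[0,\infty]$ through \eqref{eq:chi}, and $\chi$ is the term of second order in the noise in the expansion of $1-F$ \cite{Green}. Multiplying all frames on the right by one unitary changes neither $F$ nor $\chi$, so one can always arrange that $U_0=I$.

We make the following assumption on the coupling.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item\label{A1} There is an integer $N\ge2$ such that
\[
\langle y[U],y[U']\rangle\ge-\frac1{N-1},\qquad U,U'\in\mathcal G,
\]
and there are $G_0,\dots,G_{N-1}\in\mathcal G$ such that equality holds for every two of them.
\end{enumerate}
The vectors $e_j=y[G_j]$ are then the vertices of a regular simplex centered at the origin. The \emph{cycle with spacing $\tau$} is the sequence with $t_j=j\tau$ and $U_j=G_{j\bmod N}$.

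In the examples below, $W=UU'^*$ and $E_0=I$, so that
\[
1+q\langle y[U],y[U']\rangle=\frac1d\sum_{a=0}^q\tr(E_aWE_aW^*).
\]
This sum depends only on the span of $E_0,\dots,E_q$.

\begin{example}[Dephasing]\label{ex:deph}
Let the $E_a$ span the traceless diagonal matrices. The sum equals $\sum_i|W_{ii}|^2\ge0$, so \ref{A1} holds with $N=d$ and the cyclic shifts as $G_j$. For a qubit, $H=\beta\sigma_z$ and the cycle is a train of equidistant $\pi$ pulses. CPMG is this train with its first and last intervals halved.
\end{example}

\begin{example}[Isotropic noise]
Let the $E_a$ span all traceless Hermitian matrices. The sum equals $|\tr W|^2$, so \ref{A1} holds with $N=d^2$ and the Weyl operators as $G_j$, in any order. This is the group decoupling scheme of Viola et al.\ \cite{VKL}. For a qubit, the frames $I,\sigma_x,\sigma_z,\sigma_y$ give XY4.
\end{example}

\begin{example}[Registers]
Let the $E_a$ be the $3m$ single-qubit Pauli operators of $m$ qubits, and allow entangling pulses. For each qubit, $W\mapsto\frac14\sum_{a=0}^3\sigma_aW\sigma_a$ is an orthogonal projection, so $\frac1d\sum_{a=1}^3\tr(\sigma_aW\sigma_aW^*)\ge-1$. Hence \ref{A1} holds with $N=4$, and the cycle is XY4 applied to all qubits at once.
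\end{example}

\begin{example}[Quadrupolar noise]
For a spin $J\ge1$, let $q=1$, let $E_1$ be proportional to $3J_z^2-J(J+1)$, and let $\mathcal G$ consist of the rotations. The inner product is $(3\cos^2\theta-1)/2$, where $\theta$ is the angle between the two rotated $z$ axes. Thus $N=3$, and the cycle visits three orthogonal axes, as in magic-angle hopping \cite{Bax}.
\end{example}

\subsection{Spectral density}

We work under one of two assumptions on $S$, which is always finite away from $0$.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em,start=2]
\item\label{A2} $S(\omega)=\int_{[0,\infty)}e^{-s\omega^2}\mu(ds)$ for a positive measure $\mu$.
\item\label{A3} $S$ is regularly varying at infinity with index $-\alpha<0$, that is, $S(\xi\omega)/S(\omega)\to\xi^{-\alpha}$ as $\omega\to\infty$ for each $\xi>0$. Moreover, $S$ is bounded away from zero on bounded sets, and $\omega^{2r}S(\omega)$ is locally integrable on $\R$ for some integer $r\ge0$.
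\end{enumerate}
By Bernstein's theorem, \ref{A2} says that $S$ is completely monotone in $\omega^2$. It holds for $(\omega_0^2+\omega^2)^{-\alpha/2}$ with $\omega_0\ge0$ and $\alpha>0$, for $e^{-|\omega/\omega_c|^p}$ with $0<p\le2$, and for positive mixtures and products of these. In particular it covers every superposition of Lorentzians. Assumption \ref{A3} allows peaks and other structure at finite frequencies.

\subsection{Optimality of the cycle}

Define
\begin{equation}\label{eq:R}
w_k=\frac1{N-1}\,\frac{\sin^2(\pi k/N)}{(\pi k/N)^2},\qquad
R(\tau)=\sum_{k\ne0}w_k\,S\Big(\frac{2\pi k}{N\tau}\Big),\qquad n'=n+1-\frac1N .
\end{equation}
We call a family of $n$-pulse sequences on $[0,T_n]$ \emph{asymptotically cyclic} if, as $n\to\infty$,
\begin{equation}\label{eq:cyclic}
\frac1n\sum_{j=0}^n\Big|\frac{n\ell_j}{T_n}-1\Big|\to0
\qquad\text{and}\qquad
\frac1n\sum_{j=0}^{n-N+1}|y_j+\dots+y_{j+N-1}|^2\to0 .
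\end{equation}
Under \ref{A1}, the second condition says that most runs of $N$ consecutive frames nearly form a regular simplex. Our main result is proved in Section \ref{ssec:main}.

\begin{theorem}[Universal optimality]\label{th:main}
Suppose that \ref{A1} and \ref{A2} hold.
\begin{enumerate}[label=(\roman*)]
\item For all $n\ge0$ and $T>0$, every $n$-pulse sequence on $[0,T]$ satisfies
\[
\chi\ge T\,R(T/n').
\]
\item Fix $\tau>0$ and let $T_n=n'\tau$. If $S$ is locally integrable, then the cycle with spacing $\tau$, which has $n$ pulses in $[0,T_n]$, satisfies $\chi/T_n\to R(\tau)$.
\item If $S$ is not constant, then every family of $n$-pulse sequences on $[0,n'\tau]$ with $\chi/(n'\tau)\to R(\tau)$ is asymptotically cyclic.
\end{enumerate}
\end{theorem}

Thus $R(\tau)$ is the least error per unit time at average pulse rate $1/\tau$. The limit in (ii) is unchanged if the cycle is modified on end intervals of bounded length, so it applies to CPMG.

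\begin{remark}
Monotonicity of $S$ would not suffice. Take $N=2$, $S=\mathbf 1_{[-\Omega,\Omega]}$ and $\tau=2\pi/\Omega$, so that $R(\tau)=8/\pi^2$. Spacing the same pulses equally over the first third of $[0,T]$ gives the smaller limiting rate $2/3$.
\end{remark}

\subsection{Asymptotic behavior of the minimal error}

When the pulses are fast, only the tail of $S$ matters. Let $\chi_n(T)$ be the infimum of $\chi$ over all $n$-pulse sequences on $[0,T]$, and put
\begin{equation}\label{eq:c}
c_{N,\alpha}=\sum_{k\ne0}w_k\,|2\pi k/N|^{-\alpha}.
\end{equation}
The following result, proved in Section \ref{ssec:rv}, applies in particular when the duration is fixed.

\begin{theorem}[Asymptotics of the minimal error]\label{th:rv}
Suppose that \ref{A1} and \ref{A3} hold and that $T_n/n\to0$. Then
\begin{equation}\label{eq:rv}
\chi_n(T_n)\sim c_{N,\alpha}\,T_n\,S(n/T_n),\qquad n\to\infty .
\end{equation}
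These asymptotics are attained by a cycle with a bounded number of additional pulses at its two ends. Every family that attains them is asymptotically cyclic.
\end{theorem}

\subsection{Fidelity of a dephasing qubit}

We now leave the weak-coupling regime. Consider the qubit of Example \ref{ex:deph}, and let $F_n(T)$ be the supremum of $F$ over all sequences of $n$ arbitrary unitary pulses on $[0,T]$. If $\beta$ is Gaussian and $y$ takes only two opposite values, then $F=\frac12(1+e^{-2\chi})$ exactly. For general pulses the errors do not commute, and $F$ is no longer a function of $\chi$. The next theorem, proved in Section \ref{ssec:fid}, shows that this freedom brings no asymptotic gain.

\begin{theorem}[Maximal fidelity]\label{th:fid}
Let $\beta$ be Gaussian, with a locally integrable spectral density that satisfies \ref{A3}. Then
\[
\lim_{n\to\infty}\ \sup_{T>0}\ \Big|F_n(T)-\frac{1+\exp\big(-2c_{2,\alpha}TS(n/T)\big)}2\Big|=0 .
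\]
The same holds with $F_n(T)$ replaced by the fidelity of the $n$-pulse CPMG sequence.
\end{theorem}

Here $\beta$ may be a generalized process, since $V(T)$ depends only on its integrals over the $I_j$.

\begin{corollary}[Maximal coherence time]\label{cor:T2}
Suppose in addition that $S(\omega)\sim A\omega^{-\alpha}$ as $\omega\to\infty$. Then
\[
\sup\Big\{T:F_n(T)\ge\frac{1+e^{-1}}2\Big\}\sim\Big(\frac{n^\alpha}{2Ac_{2,\alpha}}\Big)^{1/(1+\alpha)},
\]
and the coherence time of CPMG has the same asymptotics.
\end{corollary}

\begin{proof}
Denote the right-hand side by $T^*$. The ratio of $2c_{2,\alpha}TS(n/T)$ to $(T/T^*)^{1+\alpha}$ is arbitrarily close to $1$ on $\{T\le\tau_0n\}$ if $\tau_0$ is small. On $\{T\ge\tau_0n\}$, the quantity $TS(n/T)$ tends to infinity uniformly, because $S$ is bounded below on $(0,1/\tau_0]$. Since $T^*=o(n)$, the claim follows from Theorem \ref{th:fid}.
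\end{proof}

\subsection{Extension to telegraph noise}

The usual microscopic model of $1/f$ noise is a collection of two-level fluctuators \cite{Paladino}, and it is not Gaussian. Let
\[
H(t)=\frac12\sum_{k=1}^Kv_k\eta_k(t)\,\sigma_z ,
\]
where $v_k>0$ and the $\eta_k$ are independent stationary Markov chains on $\{\pm1\}$ that flip at rates $\gamma_k>0$. Let $f_k$ solve $f_k''=(\gamma_k^2-v_k^2)f_k$ with $f_k(0)=0$ and $f_k'(0)=1$, and put
\[
\Psi(\ell)=\sum_{k=1}^K\Big(\gamma_k\ell-\arsinh\big(\gamma_k|f_k(\ell)|\big)\Big),\qquad
C(\ell)=\prod_{k=1}^K\frac{f_k'(\ell)}{\sqrt{1+\gamma_k^2f_k(\ell)^2}} .
\]

\begin{theorem}[Minimal decay rate under telegraph noise]\label{th:rtn}
Let $\tau=T/(n+1)$ satisfy $\tau^2(v_k^2-\gamma_k^2)<\pi^2/4$ for all $k$, and let $F^{\rm cyc}$ be the fidelity of the cycle with spacing $\tau$. Then $C(\tau)>0$ and
\[
C(\tau)\,e^{-T\Psi(\tau)/\tau}\le2F^{\rm cyc}-1\le2F_n(T)-1\le e^{-T\Psi(\tau)/\tau}.
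\]
\end{theorem}

The factor $C(\tau)$ does not depend on $n$ and equals $1-O(\tau^2)$ as $\tau\to0$. The decay under periodic pulses is known \cite{BF}, and the new assertion is the last inequality. The proof is in Section \ref{ssec:rtn}.

\section{Explicit rates and standard sequences}\label{sec:app}

\subsection{Optimal constants}

Summing \eqref{eq:c} in terms of the Riemann zeta function gives
\[
c_{2,\alpha}=\frac{8(1-2^{-2-\alpha})\zeta(2+\alpha)}{\pi^{2+\alpha}},\qquad
c_{3,\alpha}=\frac{3(3^{2+\alpha}-1)\zeta(2+\alpha)}{(2\pi)^{2+\alpha}},\qquad
c_{4,\alpha}=\frac{1+2^{1+\alpha}}3\,c_{2,\alpha}.
\]
In particular $c_{2,1}=7\zeta(3)/\pi^3$ and $c_{2,2}=1/12$. The latter agrees with the short-time coefficient in \cite{CL}.

Pasini and Uhrig \cite{PU} minimize $I_n=\pi\chi$ over $\pi$ pulses for $T=1$ and $S=|\omega|^{-\alpha}$ (their exponent is our $\alpha+1$). The sequences that attain \eqref{eq:rv} use only the frames $G_j$, so Theorem \ref{th:rv} gives
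\[
\min I_n\sim\pi c_{2,\alpha}\,n^{-\alpha}\qquad\text{for every }\alpha>0 .
\]
For $\alpha=3$ this reads $\log\min I_n=-3\log n-2.49\ldots+o(1)$. The fit reported in \cite{PU} for finite $n$ is $-3.04\log n-2.33$.

\subsection{Comparison of sequences}

With unit spacing, the CPMG switching function satisfies
\[
|\hat y(\xi)|^2\le\frac{16\sin^4(\xi/4)}{\xi^2\cos^2(\xi/2)},
\]
see \cite[Table I]{Cywinski}. It therefore obeys \eqref{eq:low} below with $r=1$. By the proof of Theorem \ref{th:rv}, CPMG itself attains \eqref{eq:rv} whenever $\alpha<3$ and $\omega^2S(\omega)$ is locally integrable. This includes pure $1/f$ noise.

Uhrig's sequence, $t_j=T\sin^2(\pi j/(2n+2))$, violates the first condition in \eqref{eq:cyclic} along every subsequence. The XY8 sequence \cite{Gullion} has frames $I,\sigma_x,\sigma_z,\sigma_y,I,\sigma_y,\sigma_z,\sigma_x$, and under isotropic noise it violates the second. In the setting of Theorem \ref{th:rv}, both therefore satisfy $\liminf\chi/\chi_n(T_n)>1$. This does not conflict with the use of XY8 against pulse errors, which $\chi$ ignores.

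\section{Proofs}\label{sec:proofs}

For a switching function $y$ of duration $T$, let
\[
\rho_y(u)=\int\langle y(t),y(t+u)\rangle\,dt,\qquad
\nu_y(d\xi)=\frac{|\hat y(\xi)|^2}{2\pi T}\,d\xi .
\]
Then $\nu_y$ is a probability measure with characteristic function $\rho_y/T$. Hence, for even $h\in L^1(\R)$ and $\tau>0$,
\begin{equation}\label{eq:basic}
\int\hat h\,d\nu_y=\frac1T\int h\rho_y,\qquad
\chi=T\int S(\xi/\tau)\,\nu_{y(\tau\,\cdot)}(d\xi).
\end{equation}
The corresponding objects for the infinite cycle with unit spacing are the $N$-periodic function $\rho_*$ and the probability measure $\nu_*$ given by
\begin{equation}\label{eq:star}
\rho_*(u)=\frac{N(1-|u|)_+-1}{N-1}\quad(|u|\le N-1),\qquad
\nu_*=\sum_{k\ne0}w_k\,\delta_{2\pi k/N}.
\end{equation}
Indeed, the $N$-periodization of $(1-|u|)_+$ has mean $1/N$ and Fourier coefficients $(N-1)w_k/N$ for $k\neq0$, so $\rho_*$ is the characteristic function of $\nu_*$. Note that $w_k=0$ when $N$ divides $k$.

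\subsection{Proof of Theorem \ref{th:main}}\label{ssec:main}

We first show that the cycle has the smallest possible autocorrelation at all lags up to $N-1$.

\begin{lemma}\label{lem:auto}
Let $y$ take the unit values $y_0,\dots,y_n$ on consecutive intervals of total length $T$, and suppose that $\langle y_i,y_j\rangle\ge-1/(N-1)$ for all $i,j$. Then
\begin{equation}\label{eq:auto}
(N-1)\rho_y(u)\ge N(T-n'|u|)_+-T,\qquad u\in\R .
\end{equation}
In particular, if $T=n'$, then $D_y:=\rho_y/T-\rho_*\ge0$ on $[-(N-1),N-1]$.

Suppose that a family of such functions with $T=n'\to\infty$ satisfies $\int_0^{N-1}hD_y\to0$ for a fixed function $h>0$. Then it is asymptotically cyclic.
\end{lemma}

\begin{proof}
Put $\Delta_{ij}=((N-1)\langle y_i,y_j\rangle+1)/N\in[0,1]$. For $u\ge0$,
\begin{equation}\label{eq:split}
(N-1)\rho_y(u)=N\big(P_0(u)+P_1(u)\big)-(T-u)_+ ,
\end{equation}
where
\[
P_0(u)=\sum_j(\ell_j-u)_+\ge\big(T-(n+1)u\big)_+,\qquad
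P_1(u)=\sum_{i<j}\Delta_{ij}\,|I_i\cap(I_j-u)|\ge0 .
\]
The right-hand side of \eqref{eq:split} is at least $-T$. For $u\le T$ it is also at least $N(T-(n+1)u)-T+u=N(T-n'u)-T$. For $u>T$ it vanishes, while $N(T-n'u)-T\le(N-1)(T-u)<0$. This proves \eqref{eq:auto}.

For the last assertion, $0\le D_y\le2$ and $h>0$ imply that $D_y\to0$ in $L^1(0,N-1)$. On this interval \eqref{eq:split} gives
\[
\frac{N-1}N\,D_y(u)=\Big(\frac{P_0(u)}T-(1-u)_+\Big)+\frac{P_1(u)}T+O(1/n).
\]
The first term is at least $-O(1/n)$ and the second is nonnegative, so both tend to $0$ in $L^1$. The first is uniformly Lipschitz, so it tends to $0$ at $u=1$. Thus $\sum_j(\ell_j-1)_+=o(n)$. As $\sum_j(\ell_j-1)=-1/N$, we obtain $\sum_j|\ell_j-1|=o(n)$, which is the first condition in \eqref{eq:cyclic}.

It follows that, for all but $o(n)$ indices $i$, the lengths $\ell_i,\dots,\ell_{i+N-1}$ are within $1/(2N)$ of $1$. For such $i$ and $i<j<i+N$, the distance between $I_i$ and $I_j$ is at most $N-\frac32$. Hence the set $\{(t,t')\in I_i\times I_j:t'-t\le N-1\}$ has area at least $\frac18$, and
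\[
\sum_{0<j-i<N}\Delta_{ij}\le8\int_0^{N-1}P_1(u)\,du+o(n)=o(n).
\]
The second condition now follows from
$|y_j+\dots+y_{j+N-1}|^2=\frac{2N}{N-1}\sum_{j\le i<i'<j+N}\Delta_{ii'}$.
\end{proof}

The next lemma, which is the central step, converts this information into a spectral bound.

\begin{lemma}\label{lem:minorant}
For $s>0$ there are even functions $h_s$, jointly measurable in $(s,u)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $h_s(u)>0$ for $|u|<N-1$, and $h_s(u)=0$ otherwise.
\item $\hat h_s(\xi)\le e^{-s\xi^2}$ for all $\xi\in\R$, with equality on the support of $\nu_*$.
\item $\int h_s\le C_1e^{-C_2s}$ for constants $C_1,C_2>0$ that depend only on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_j=j-\frac{N-1}2$ for $0\le j<N$. For $\xi\in\R$ and $z>0$ put
\[
b(\xi)=\sum_je^{-i\xi x_j}=\frac{\sin(N\xi/2)}{\sin(\xi/2)},\qquad
b_z=\sum_j\cosh(zx_j)=\frac{\sinh(Nz/2)}{\sinh(z/2)} .
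\]
The function $b$ is real and vanishes on the support of $\nu_*$.

Consider Brownian motion with generator $\partial_x^2$, killed on leaving $(0,N/2)$. Let $p_s(x,x')>0$ be its transition density. Let $a(s)>0$ be the density of its exit time on the event that it leaves through $N/2$, when it starts at $1/2$. The classical formulas \cite{BS} for their Laplace transforms are
\[
\int_0^\infty e^{-z^2s}p_s(x,x')\,ds=\frac{\sinh(zx)\sinh(z(N/2-x'))}{z\sinh(Nz/2)}\quad(x\le x'),\qquad
\int_0^\infty e^{-z^2s}a(s)\,ds=\frac1{b_z}.
\]
Define
\begin{align*}
\kappa_s(u)&=\sum_{j:\,x_j>|u|}p_s\Big(\frac12,\ \frac N2-x_j+|u|\Big),\\
h_s(u)&=\kappa_s(u)+\int_0^sa(s')\sum_j\kappa_{s-s'}(u-x_j)\,ds' .
\end{align*}
The second argument of $p_s$ lies in $[\frac12,\frac N2)$. So $\kappa_s$ is positive on $|u|<\frac{N-1}2$ and zero elsewhere, and $\int\kappa_s\le N$. This interval and its translates by the $x_j$ have union $(-(N-1),N-1)$, which gives (i).

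The Laplace transform of $\kappa_s$ is
\[
K(u):=\int_0^\infty e^{-z^2s}\kappa_s(u)\,ds=\frac1{zb_z}\sum_j\sinh\big(z(x_j-|u|)_+\big).
\]
This function is continuous and solves $K''=z^2K$ away from $0$ and the $x_j$. Its derivative jumps by $1/b_z$ at each $x_j\ne0$. At $0$ it jumps by
\[
-\frac2{b_z}\sum_{x_j>0}\cosh(zx_j)=-1+\frac{\#\{j:x_j=0\}}{b_z}.
\]
Therefore $z^2K-K''=\delta_0-b_z^{-1}\sum_j\delta_{x_j}$, that is, $\hat K(\xi)=(1-b(\xi)/b_z)/(z^2+\xi^2)$. By the definition of $h_s$,
\[
\int_0^\infty e^{-z^2s}\,\hat h_s(\xi)\,ds=\Big(1+\frac{b(\xi)}{b_z}\Big)\hat K(\xi)=\frac{1-b(\xi)^2/b_z^2}{z^2+\xi^2}.
\]
The function $s\mapsto\hat h_s(\xi)$ is bounded and continuous on $(0,\infty)$, so uniqueness of Laplace transforms yields
\[
\hat h_s(\xi)=e^{-s\xi^2}-b(\xi)^2\int_0^s(a*a)(s')\,e^{-(s-s')\xi^2}\,ds' .
\]
This proves (ii). Finally, $\int a=1/N$ and $b(0)=N$, so $\int h_s=N^2\int_s^\infty a*a$. The exit time has an exponential tail, and (iii) follows.
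\end{proof}

For the upper bounds we need to control the low frequencies created by the ends of a finite cycle.

\begin{lemma}\label{lem:ends}
Let $y^{(n)}$ be switching functions of durations $\Lambda_n=n+O(1)$. Suppose that each agrees with a translate of the unit-spacing cycle outside two end intervals of bounded length. Then $\nu_{y^{(n)}}\to\nu_*$ weakly, and
\begin{equation}\label{eq:low}
\sup_n|\hat y^{(n)}(\xi)|\le C|\xi|^r,\qquad|\xi|\le\pi/N,
\end{equation}
holds with $r=0$. For any integer $r\ge1$ and all large $n$, one can choose such $y^{(n)}$ with at most $n$ pulses and values in $\{e_0,\dots,e_{N-1}\}$ so that \eqref{eq:low} holds with this $r$.
\end{lemma}

\begin{proof}
We have $\rho_{y^{(n)}}/\Lambda_n\to\rho_*$ pointwise, which gives the weak convergence. The Fourier transform of the cycle restricted to $[0,MN)$ is $(1-e^{-iMN\xi})Y(\xi)$, where
\[
Y(\xi)=\frac1{1-e^{-iN\xi}}\sum_{j=0}^{N-1}e_j\int_j^{j+1}e^{-i\xi t}\,dt .
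\]
Since $\sum_je_j=0$, the function $Y$ is analytic for $|\xi|<2\pi/N$. This gives \eqref{eq:low} with $r=0$.

Write $Y(\xi)=\sum_jm_j(-i\xi)^j/j!$, where the $m_j$ lie in the real span $\mathcal W$ of the vertices. Suppose that $Q_-$ on $[-\Lambda,0)$ and $Q_+$ on $[0,\Lambda)$ are vertex-valued step functions with
\begin{equation}\label{eq:moments}
\int t^jQ_\pm(t)\,dt=\pm m_j,\qquad0\le j<r .
\end{equation}
The concatenation of $Q_-$, of $M$ periods of the cycle, and of $Q_+$ has Fourier transform
\[
(\hat Q_-+Y)+e^{-iMN\xi}(\hat Q_+-Y),
\]
which is $O(|\xi|^r)$ uniformly in $M$. It then suffices to take the largest $M$ that leads to at most $n$ pulses.

It remains to solve \eqref{eq:moments}. Let $J$ be $[0,1)$ or $[-1,0)$. For $v\in\mathcal W^r$ let $\phi_v:J\to\mathcal W$ be the polynomial of degree less than $r$ whose first $r$ moments are $v$. There is $\delta>0$ such that $\phi_v$ takes values in the simplex whenever $|v|\le2\delta$. Divide $J$ into $K$ equal cells. In each cell, replace $\phi_v$ by the step function that visits $e_0,\dots,e_{N-1}$ in this order and has the same integral over the cell. The moment vector $\Phi_K(v)$ of the result is continuous in $v$, and $|\Phi_K(v)-v|=O(1/K)$ uniformly. Fix $K$ so that this error is at most $\delta$.

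For $|v_0|\le\delta$, the map $v\mapsto v_0+v-\Phi_K(v)$ sends the ball $|v|\le2\delta$ into itself. By Brouwer's theorem, $v_0=\Phi_K(v)$ for some $v$. So every small vector is the moment vector of a vertex-valued step function on $J$. Dilation by $\Lambda$ multiplies the $j$th moment by $\Lambda^{j+1}$, and hence \eqref{eq:moments} is solvable for large $\Lambda$.
\end{proof}

Dilate $y^{(n)}$ to a duration $T_n$, so that its spacing is $\tilde\tau=T_n/\Lambda_n$. By \eqref{eq:basic} and \eqref{eq:low}, its error is
\begin{equation}\label{eq:upper}
\chi=T_n\int_{|\xi|>\pi/N}S(\xi/\tilde\tau)\,\nu_{y^{(n)}}(d\xi)
+O\Big(\tilde\tau^{2r+2}\int_0^{\pi/(N\tilde\tau)}\omega^{2r}S(\omega)\,d\omega\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assumption \ref{A2} is invariant under rescaling, so by \eqref{eq:basic} we may take $T=n'$ and $\tau=1$. For $s>0$, Lemma \ref{lem:minorant}(ii) gives
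\begin{equation}\label{eq:LP}
\int e^{-s\xi^2}\,d\nu_y\ge\int\hat h_s\,d\nu_y=\int\hat h_s\,d\nu_*+\int h_sD_y=\int e^{-s\xi^2}\,d\nu_*+\int h_sD_y .
\end{equation}
The last integral is nonnegative by Lemmas \ref{lem:auto} and \ref{lem:minorant}(i). For $s=0$, both Gaussian integrals equal $1$. Integration against $\mu$ yields
\[
\frac\chi T\ge R(1)+\int_{(0,\infty)}\int h_s(u)D_y(u)\,du\,\mu(ds)\ge R(1),
\]
which is (i). If $S$ is not constant, some compact interval $J\subset(0,\infty)$ has finite positive $\mu$-measure. Lemma \ref{lem:auto} with $h=\int_Jh_s\,\mu(ds)$ then gives (iii).

For (ii) use \eqref{eq:upper} with $r=0$ and $\tilde\tau=1$. The remainder is $O(1)$. The function $S$ is bounded and continuous on $|\xi|\ge\pi/N$, and $\nu_*$ is carried by $|\xi|\ge2\pi/N$. So the integral tends to $\int S\,d\nu_*=R(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rv}}\label{ssec:rv}

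We replace $S$ by a power function at frequencies comparable to the pulse rate, and use crude bounds elsewhere. Let $S_\tau(\xi)=S(\xi/\tau)/S(1/\tau)$. By the uniform convergence theorem \cite[Theorem 1.5.2]{BGT},
\begin{equation}\label{eq:uct}
S_\tau(\xi)\to|\xi|^{-\alpha}\quad\text{as $\tau\to0$, uniformly on $|\xi|\ge\delta$, for every $\delta>0$.}
\end{equation}
By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $\omega_0$ such that, for small $\tau$,
\begin{equation}\label{eq:potter}
S_\tau(\xi)\ge\tfrac12|\xi|^{-\alpha/2}\quad(\tau\omega_0\le|\xi|\le1),\qquad
S_\tau(\xi)\ge\tfrac12|\xi|^{-\alpha-1}\quad(|\xi|\ge1).
\end{equation}
On $|\xi|\le\tau\omega_0$ we have $S_\tau\ge\inf_{|\omega|\le\omega_0}S(\omega)/S(1/\tau)\to\infty$. Together, these facts show that for every bounded function $f\le|\xi|^{-\alpha}$ and every $\varepsilon>0$,
\begin{equation}\label{eq:dom}
S_\tau\ge f-\varepsilon\quad\text{on $\R$, for all sufficiently small $\tau$.}
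\end{equation}

Next define
\begin{equation}\label{eq:L}
h=\frac1{\Gamma(\alpha/2)}\int_0^\infty h_s\,s^{\alpha/2-1}\,ds,\qquad L=\hat h .
\end{equation}
By Lemma \ref{lem:minorant}, $h$ is integrable, positive on $|u|<N-1$ and zero elsewhere. Hence $L$ is continuous and vanishes at infinity. Moreover, $L\le|\xi|^{-\alpha}$ and $\int h\rho_*=\int L\,d\nu_*=c_{N,\alpha}$.

\begin{proof}[Proof of Theorem \ref{th:rv}]
Let $\tau=T_n/n'$, so that $S(1/\tau)\sim S(n/T_n)$. Take any $n$-pulse sequence on $[0,T_n]$, and let $y$ be its switching function rescaled to duration $n'$. By \eqref{eq:basic} and \eqref{eq:dom},
\[
\frac\chi{T_nS(1/\tau)}=\int S_\tau\,d\nu_y\ge\int L\,d\nu_y-o(1)=c_{N,\alpha}+\int hD_y-o(1),
\]
where $o(1)$ is uniform over the sequences. Lemma \ref{lem:auto} now gives the lower bound in \eqref{eq:rv} and the last assertion of the theorem.

For the upper bound, choose $r$ as in \ref{A3} and so large that $2r+1>\alpha$. Apply \eqref{eq:upper} to the corresponding functions of Lemma \ref{lem:ends}, for which $\tilde\tau\sim T_n/n$. By \eqref{eq:uct} and weak convergence, the first term is $(c_{N,\alpha}+o(1))T_nS(n/T_n)$. Karamata's theorem \cite[Proposition 1.5.8]{BGT} gives $\int_0^x\omega^{2r}S(\omega)\,d\omega=O(x^{2r+1}S(x))$ as $x\to\infty$. So the remainder is $O(\tilde\tau S(1/\tilde\tau))$, which is smaller by a factor of order $1/n$.
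\end{proof}

\subsection{Proof of Theorem \ref{th:fid}}\label{ssec:fid}

Now $N=2$ and the $y_j$ are arbitrary unit vectors in $\R^3$. On the Bloch sphere, $V(T)$ acts as the rotation $O=O_n\cdots O_0$, where $O_j$ turns about $y_j$ through the angle $2\int_{I_j}\beta$. Moreover,
\begin{equation}\label{eq:bloch}
F=\tfrac14\big(1+\tr\E[O]\big).
\end{equation}
We shall isolate a weak component of the noise that has finite range, and absorb the rest into the pulses. This requires two lemmas. Write $s_1\ge s_2\ge s_3$ for the singular values of a $3\times3$ matrix.

\begin{lemma}\label{lem:horn}
Suppose that each of finitely many real $3\times3$ matrices $M_k$ satisfies $s_1\le1$, $s_1s_2\le r_k$ and $s_1s_2s_3\le r_k^2$. Then their product has trace at most $1+2\prod_kr_k$.
\end{lemma}

\begin{proof}
The three quantities are operator norms of exterior powers, so they are submultiplicative. The product therefore satisfies the same bounds with $r=\prod_kr_k$. If $r\ge1$ there is nothing more to prove. Otherwise its singular values are weakly log-majorized by $(1,r,r)$, and hence their sum is at most $1+2r$ \cite[Chapter II]{Bhatia}. That sum dominates the trace.
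\end{proof}

\begin{lemma}\label{lem:g}
For every $\varepsilon>0$ there is a real $g\in C_c^\infty(\R)$ such that $L-\varepsilon\le|\hat g|^2\le S_\tau$ for all sufficiently small $\tau$.
\end{lemma}

\begin{proof}
The function $\phi_0=((L-\varepsilon/2)_+)^{1/2}$ is even and continuous, with compact support in some $(-K,K)$, $K\ge1$. Let $\delta=\frac12\min\{\varepsilon/2,K^{-\alpha}\}$. On $[-K,K]$ we have $\phi_0^2+2\delta\le\max\{L,K^{-\alpha}\}\le|\xi|^{-\alpha}$. So \eqref{eq:dom} gives $S_\tau\ge\phi_0^2+\delta$ there for small $\tau$.

Choose a real, even, smooth $\phi$ supported in $(-K,K)$ with $|\phi^2-\phi_0^2|\le\delta/2$. As $C_c^\infty$ is dense in the Schwartz space, there is a real $g\in C_c^\infty$ with
\[
\big||\hat g(\xi)|^2-\phi(\xi)^2\big|\le\frac\delta2(1+|\xi|)^{-\alpha-1}.
\]
Then $|\hat g|^2\ge\phi_0^2-\delta\ge L-\varepsilon$. The bound $|\hat g|^2\le S_\tau$ holds on $[-K,K]$ by the previous paragraph, and elsewhere by \eqref{eq:potter}.
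\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fid}]
Write $c=c_{2,\alpha}$. Let $T_n>0$ be arbitrary, and put $\tau=T_n/n$ and $x_n=cT_nS(1/\tau)$. Passing to subsequences, we may assume that $x_n\to x\in[0,\infty]$, and that either $\tau\to0$ or $\tau\ge\tau_0>0$. In the second case $x=\infty$. We must show that the fidelity of CPMG has lower limit at least $\frac12(1+e^{-2x})$, and that $F_n(T_n)$ has upper limit at most this number.

The fidelity of CPMG is $\frac12(1+e^{-2\chi})\ge\frac12$, which suffices if $x=\infty$. If $x<\infty$, then $\tau\to0$, and \eqref{eq:upper} with $r=0$ gives
\[
\chi=(1+o(1))x_n+O\Big(\tau^2\int_0^{\pi/(2\tau)}S(\omega)\,d\omega\Big).
\]
The remainder tends to $0$ by dominated convergence, because $\int S(\omega)(1+\omega^2)^{-1}d\omega<\infty$.

For the upper bound we may assume that $x>0$. Fix $x'\in(0,x)$ and $\varepsilon>0$, take $g$ from Lemma \ref{lem:g}, and consider any $n$-pulse sequence. All constants below are independent of $n$ and of the sequence.

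\emph{Step 1: splitting the noise.} Rescale time so that the duration is $n$. The spectral density becomes $\tau S(\xi/\tau)=\frac{x_n}{cn}S_\tau(\xi)$. Put $\lambda^2=x'/(cn)$. For large $n$,
\[
\tau S(\xi/\tau)\ge\lambda^2|\hat g(\xi)|^2,\qquad\xi\in\R .
\]
If $\tau\to0$, this follows from Lemma \ref{lem:g}. If $\tau\ge\tau_0$, the left-hand side is at least a constant times $(1+|\xi|)^{-\alpha-1}$ by \ref{A3}, while $\lambda\to0$. So the noise has the law of $\lambda\int g(t-s)\,dW(s)$ plus an independent Gaussian noise, where $W$ is a Brownian motion.

Translate $g$ so that its support lies in $[0,B_0]$, and fix $B>B_0$. For $0\le k<K:=\lfloor n/B\rfloor$ let
\[
J_k=[kB,(k+1)B),\qquad X_k(t)=\int_{kB}^{(k+1)B-B_0}g(t-s)\,dW(s).
\]
Each $X_k$ vanishes outside $J_k$. The noise equals $\beta'+\lambda\sum_kX_k$, where $\beta',X_0,\dots,X_{K-1}$ are independent. From now on we condition on $\beta'$. The rotations accumulated over the blocks $J_k$ are then independent, and the rotation over $[KB,n)$ is deterministic.

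\emph{Step 2: one block.} Suppose that $n_k$ pulses lie in the interior of $J_k$, cutting it into intervals $J_{k,i}$, $0\le i\le n_k$. The rotation over $J_{k,i}$ is a product of two rotations about the same axis. One is due to $\beta'$, and the other has angle $2\lambda\theta_i$, where $\theta_i=\int_{J_{k,i}}X_k$. Move all factors of the first kind to the left. The rotation over $J_k$ becomes a deterministic rotation times
\[
\Pi=e^{2\lambda\theta_{n_k}Z_{n_k}}\cdots e^{2\lambda\theta_0Z_0},
\]
where $Z_i$ is the cross product with a deterministic unit vector $z_i$. Let $z$ be the step function equal to $z_i$ on $J_{k,i}$ and to $0$ outside $J_k$. Let $\Sigma$ be the covariance matrix of $\sum_i\theta_iz_i=\int X_kz$, and let $v_k=\tr\Sigma$.

We have $\sum_i|\theta_i|\le\int|X_k|$, whose moments depend only on $g$ and $B$. The factors of $\Pi$ are orthogonal, so $\|\partial_\lambda^3\Pi\|\le(2\sum_i|\theta_i|)^3$. With $Z=\sum_i\theta_iZ_i$, Taylor's formula gives
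\[
M:=\E[\Pi]=I+2\lambda^2\E[Z^2]+2\lambda^2\sum_{i>j}\E[\theta_i\theta_j]\,[Z_i,Z_j]+O(\lambda^3).
\]
The last sum is antisymmetric and bounded, and $\E[Z^2]=\Sigma-v_kI$. Hence
\[
M^{\mathsf T}M=I-4\lambda^2(v_kI-\Sigma)+O(\lambda^3).
\]
The eigenvalues of $v_kI-\Sigma$ sum to $2v_k$, and any two of them sum to at least $v_k$. Also $\|M\|\le1$. So the mean rotation over $J_k$ satisfies the hypothesis of Lemma \ref{lem:horn} with
\[
r_k=\exp(-2\lambda^2v_k+C\lambda^3).
\]

\emph{Step 3: summing over the blocks.} By the It\^o isometry, $v_k$ is the integral of $|\int g(t-s)z(t)\,dt|^2$ over $s\in[kB,(k+1)B-B_0]$. The integrand is at most $\|g\|_1^2$ and vanishes outside $[kB-B_0,(k+1)B]$. By Lemma \ref{lem:g} and \eqref{eq:basic},
\[
v_k\ge\frac1{2\pi}\int|\hat g|^2|\hat z|^2-2B_0\|g\|_1^2\ge\int h\rho_z-\varepsilon B-2B_0\|g\|_1^2 .
\]
For $N=2$, Lemma \ref{lem:auto} applies to arbitrary unit vectors, and it gives $\rho_z(u)\ge B-(2n_k+1)|u|$. Recall that $h\ge0$, that $\int h(u)(1-2|u|)\,du=c$, and that $\sum_kn_k\le n$. Therefore
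\[
\sum_{k<K}v_k\ge n\Big(c-\varepsilon-\frac{\|h\|_1+2B_0\|g\|_1^2}B\Big)-B\|h\|_1 .
\]
Choose $B$ so large that the fraction is at most $\varepsilon$. Since $K\lambda^3=O(n^{-1/2})$, we obtain
\[
\prod_kr_k\le\exp\big(-2x'(1-2\varepsilon/c)+o(1)\big),
\]
uniformly in $\beta'$ and in the sequence. Apply Lemma \ref{lem:horn}, average over $\beta'$, and use \eqref{eq:bloch}. This gives
\[
\limsup_{n\to\infty}F_n(T_n)\le\tfrac12\big(1+e^{-2x'(1-2\varepsilon/c)}\big).
\]
Finally let $\varepsilon\downarrow0$ and $x'\uparrow x$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rtn}}\label{ssec:rtn}

Consider first one fluctuator and drop its index. We use the transfer matrix of Kubo and Anderson, as in \cite{CL}. Its entries are
\[
A(\ell)_{\epsilon\epsilon'}=\E\Big[e^{iv\int_0^\ell\eta}\,\mathbf 1_{\{\eta(\ell)=\epsilon'\}}\,\Big|\,\eta(0)=\epsilon\Big],
\]
and the Feynman--Kac formula gives
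\[
A(\ell)=e^{\ell(-\gamma I+\gamma\sigma_x+iv\sigma_z)}
=e^{-\gamma\ell}\begin{pmatrix}f'+ivf&\gamma f\\ \gamma f&f'-ivf\end{pmatrix}(\ell).
\]
Since $f'^2+v^2f^2=1+\gamma^2f^2$, the moduli of the entries in each row sum to $e^{-\psi(\ell)}$, where $\psi(\ell)=\gamma\ell-\arsinh(\gamma|f(\ell)|)$.

\begin{lemma}\label{lem:tangent}
If $\tau>0$ and $\tau^2(v^2-\gamma^2)<\pi^2/4$, then $f(\tau)>0$, $f'(\tau)>0$, and
\[
\psi(\ell)\ge\psi(\tau)+\psi'(\tau)(\ell-\tau),\qquad\ell\ge0 .
\]
\end{lemma}

\begin{proof}
Where $f>0$ we have
\[
\psi'=\gamma-\frac{\gamma f'}{\sqrt{1+\gamma^2f^2}},\qquad
\psi''=\frac{\gamma v^2f}{(1+\gamma^2f^2)^{3/2}}>0 .
\]
If $v\le\gamma$, then $f$ and $f'$ are positive on $(0,\infty)$, and we are done. Otherwise $f(\ell)=\sin(\Omega\ell)/\Omega$ with $\Omega=\sqrt{v^2-\gamma^2}$ and $\Omega\tau<\pi/2$. The inequality then holds on $[0,\pi/\Omega]$ by convexity. It extends to all $\ell$ because $\psi(\ell+\pi/\Omega)=\psi(\ell)+\gamma\pi/\Omega$ and $\psi'(\tau)<\gamma$.
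\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rtn}]
For any sequence, $O_j$ turns about $y_j$ through the angle $\Theta_j=\sum_kv_k\int_{I_j}\eta_k$. Let $\mathcal F$ be generated by all the variables $\eta_k(t_j)$, $0\le j\le n+1$. By the Markov property, the $\Theta_j$ are independent given $\mathcal F$. The matrix $\E[O_j\mid\mathcal F]$ has singular values $1,r_j,r_j$, where
\[
r_j=\big|\E[e^{i\Theta_j}\mid\mathcal F]\big|=\prod_k\Big|\E\Big[e^{iv_k\int_{I_j}\eta_k}\,\Big|\,\eta_k(t_j),\eta_k(t_{j+1})\Big]\Big| .
\]
Each factor, multiplied by the corresponding transition probability, is the modulus of an entry of $A_k(\ell_j)$. Summing over the states, one time after another, we obtain $\E[\prod_jr_j]=\exp(-\sum_j\Psi(\ell_j))$. By \eqref{eq:bloch} and Lemmas \ref{lem:horn} and \ref{lem:tangent},
\[
2F-1\le\exp\Big(-\sum_{j=0}^n\Psi(\ell_j)\Big)\le e^{-(n+1)\Psi(\tau)}.
\]

For the cycle, $2F^{\rm cyc}-1=\E[\cos\sum_j(-1)^j\Theta_j]$ is the product over the fluctuators of the real numbers $\frac12\mathbf 1^{\mathsf T}A\bar AA\cdots\mathbf 1$, with $n+1$ alternating factors and $A=A(\tau)$. Let $\varphi=\arg(f'(\tau)+ivf(\tau))\in(0,\pi/2)$ and $D=e^{i\varphi\sigma_z/2}$, and let $|A|$ be the matrix of moduli of the entries. Then $A=D|A|D$ and $\bar A=D^{-1}|A|D^{-1}$, so the alternating product is $D|A|^{n+1}D^{\pm1}$. The matrix $|A|$ has eigenvectors $(1,\pm1)$, with eigenvalues $\lambda_+=e^{-\psi(\tau)}>\lambda_->0$. Hence the number in question equals
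\[
\cos^2(\varphi/2)\,\lambda_+^{n+1}\mp\sin^2(\varphi/2)\,\lambda_-^{n+1}\ge\cos\varphi\;e^{-(n+1)\psi(\tau)} .
\]
As $\cos\varphi=f'(\tau)/\sqrt{1+\gamma^2f(\tau)^2}>0$, multiplying over the fluctuators gives the lower bound.
\end{proof}

\end{document}
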